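\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\re}{Re}

\title[Two-point interpolation and hyponormality]{Two-point Nevanlinna-Pick spaces with hyponormal multipliers: disks and annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}

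\begin{document}

\begin{abstract}
We classify the irreducible two-point Nevanlinna-Pick spaces whose multiplication operators are hyponormal. Besides the Hardy space on the disk, there is exactly one two-parameter family, consisting of Hardy spaces on annuli restricted to subsets of a circle. The classification persists for paranormal multiplication operators, but fails if one only assumes that their norms and spectral radii agree.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\cH$ is a Hilbert function space on a set $X$ whose reproducing kernel $K$ is \emph{irreducible}: it has no zeros, and no two of the functions $K_x=K(\cdot,x)$ are proportional. We call $\cH$ an \emph{$n$-point Nevanlinna-Pick space} if data $x_i\mapsto w_i$ $(1\le i\le n)$ can be interpolated by a contractive multiplier whenever
\[
 \big((1-w_i\ol{w_l})K(x_i,x_l)\big)_{i,l=1}^n\ge0 .
\]
For $n=1$ this holds in every space, so the two-point property is the weakest condition of its kind. The complete Nevanlinna-Pick property asks for the same statement for all $n$ and for matrix-valued data; see \cite{AM02}.

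We combine the two-point property with conditions on the multiplication operators $M_\psi$, $\psi\in\Mult(\cH)$. An operator $T$ is \emph{hyponormal} if $\|T^*f\|\le\|Tf\|$ for all $f$, and \emph{paranormal} if $\|Tf\|^2\le\|T^2f\|\,\|f\|$ for all $f$. Subnormal operators are hyponormal, hyponormal operators are paranormal, and the norm of a paranormal operator is its spectral radius.

Hartz \cite{Hartz15} proved that a non-trivial irreducible complete Nevanlinna-Pick space with hyponormal multiplication operators is a copy of the Hardy space $H^2$. Kojin reached the same conclusion for complete Nevanlinna-Pick spaces in which the multiplier norm is the supremum norm \cite{Kojin24} or, more generally, the Gelfand transform of $\Mult(\cH)$ is isometric \cite{Kojin25}. These proofs start from the embedding into the Drury-Arveson space, which requires the complete property.

Under the two-point property, new spaces appear. For $0<r<1<R$, let $\bA=\{r<|z|<R\}$, and give the Hardy space $H^2(\bA)$ the norm
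\[
 \|f\|^2=\frac1R\int_\bT|f(R\zeta)|^2\,dm(\zeta)+r\int_\bT|f(r\zeta)|^2\,dm(\zeta),
\]
where $m$ is normalized arc length on the unit circle $\bT$. Its kernel is
\[
 k_{r,R}(z,w)=\sum_{n\in\bZ}\frac{(z\ol w)^n}{R^{2n-1}+r^{2n+1}} .
\]
This is one of the kernels in Abrahamse's interpolation theorem \cite{Abrahamse79}, and we will see that it decides all two-point problems with nodes on $\bT$. Our main result says that there are no further examples. Given a kernel $k$ on a set $A$, we say that $K$ is \emph{equivalent to $k$ on $A$} if there are a bijection $j:X\to A$ and a zero-free function $\delta$ on $X$ with
\[
 K(x,y)=\delta(x)\ol{\delta(y)}\,k(j(x),j(y)).
\]

\begin{thm}\label{T:main}
For an irreducible two-point Nevanlinna-Pick space $\cH$ on $X$ with kernel $K$, the following are equivalent.
\begin{enumerate}[label=\normalfont{(\roman*)}]
\item Every multiplication operator on $\cH$ is subnormal.
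\item Every multiplication operator on $\cH$ is hyponormal.
\item Every multiplication operator on $\cH$ is paranormal.
\item The Gelfand transform of $\Mult(\cH)$ is completely isometric.
\item $\cH$ is of one of three types:
\begin{enumerate}[label=\normalfont{(\arabic*)}]
\item $X$ consists of one point;
\item $K$ is equivalent to the Szeg\H{o} kernel $(1-z\ol w)^{-1}$ on a set $A\subset\bD$ with $\sum_{a\in A}(1-|a|)=\infty$;
\item $K$ is equivalent to $k_{r,R}$ on an infinite set $A\subset\bT$, for some $0<r<1<R$.
\end{enumerate}
\end{enumerate}
Conversely, every kernel listed in {\normalfont(v)} is irreducible and has the two-point Nevanlinna-Pick property.
\end{thm}

In view of Kojin's theorem, one might expect that the word ``completely'' can be deleted from (iv). This is not the case.

\begin{thm}\label{T:example}
There is an irreducible two-point Nevanlinna-Pick space on a countable set whose multiplier algebra has isometric Gelfand transform, but which satisfies none of the conditions of Theorem \ref{T:main}.
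\end{thm}

\begin{rem}\label{R:intro}
(a) Spaces of type (3) do not have the three-point property (Remark \ref{R:three}). Thus Theorem \ref{T:main} contains the theorem of \cite{Hartz15}.

(b) For types (2) and (3), the map $f\mapsto\delta\,(f\circ j)$ is a unitary from $H^2$, respectively $H^2(\bA)$, onto $\cH$. We will obtain $j$ as a holomorphic function of at most two quotients $K_x/K_y$. Hence $j$ is continuous, or holomorphic, if all $K_x$ are.

(c) By \cite[Theorem 2.4]{CT21}, condition (iv) means that the $C^*$-envelope of $\Mult(\cH)$ is commutative.
\end{rem}

Since the new spaces live on a circle, they cannot occur on open sets of higher dimension.

\begin{cor}
Let $\cH$ be an irreducible two-point Nevanlinna-Pick space of continuous functions on a non-empty open set $U\subset\bR^n$, where $n\ge2$. If its multiplication operators are paranormal, then $n=2$ and $\cH$ is of type {\normalfont(2)}.
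\end{cor}

\begin{proof}
Theorem \ref{T:main} and Remark \ref{R:intro} give a continuous injection $j:U\to\bC$. By invariance of domain, $n=2$ and $j(U)$ is open, so $j(U)\not\subset\bT$.
\end{proof}

\section{Extremal multipliers}

We begin by expressing our hypotheses in terms of explicit functions. For $x\ne y$, let
\[
 d(x,y)=\Big(1-\frac{|K(x,y)|^2}{K(x,x)K(y,y)}\Big)^{1/2},\qquad
 \varphi_{xy}=\frac1{d(x,y)}\Big(1-\frac{K(x,y)}{K(x,x)}\frac{K_x}{K_y}\Big).
\]
Then $\varphi_{xy}(x)=0$ and $\varphi_{xy}(y)=d(x,y)\in(0,1)$. Multiplying $K$ by $\delta(x)\ol{\delta(y)}$ changes neither these objects nor the multiplier algebra. Since $d(x,y)\varphi_{xy}K_y$ is the projection of $K_y$ onto $K_x^\perp$,
\begin{equation}\label{E:attain}
 \|\varphi_{xy}K_y\|=\|K_y\|.
\end{equation}
With $L=1/K$ and $u_x=1/K_x$, expanding the square shows that $|\varphi_{xy}|^2-1$ is a positive multiple of
\begin{equation}\label{E:circle}
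 L(x,x)|u_y|^2+L(y,y)|u_x|^2-2\re\big(L(x,y)u_x\ol{u_y}\big),
\end{equation}
an expression which is symmetric in $x$ and $y$. The next lemma is standard; compare \cite[Proposition 3.1]{Hartz17}.

\begin{lem}\label{L:two}
The space $\cH$ has the two-point Nevanlinna-Pick property if and only if every $\varphi_{xy}$ is a contractive multiplier. Whenever $\varphi=\varphi_{xy}$ is a multiplier, $M_\varphi^*M_\varphi K_y=K_y$.
\end{lem}

\begin{proof}
A multiplier $\psi$ with $\psi(x)=0$ and $\psi(y)=d(x,y)$ satisfies $M_\psi^*(\varphi K_y)=K_y$, which gives the last assertion. The two-point property provides a contractive $\psi$ with these values. Then \eqref{E:attain} forces $M_\psi K_y=\varphi K_y$, so $\psi=\varphi$.

Conversely, the restriction of $K$ to $\{x,y\}$ is equivalent to the Szeg\H{o} kernel on $\{0,d(x,y)\}$. By Pick's theorem, data with a positive Pick matrix are therefore interpolated by $h\circ\varphi$ for a rational function $h$ bounded by $1$ on $\bD$. Von Neumann's inequality finishes the proof.
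\end{proof}

We identify multipliers with their Gelfand transforms. Conditions (iii) and (iv) will be used only through the following lemma.

\begin{lem}\label{L:boundary}
Suppose that $\cH$ has the two-point property and satisfies {\normalfont(iii)} or {\normalfont(iv)}. Then there is a compact set $\Gamma$ of characters of $\Mult(\cH)$ such that $|\varphi_{xy}|=1$ on $\Gamma$ for all $x\ne y$, and
$\sup_X|\psi|\le\max_\Gamma|\psi|$ for all $\psi\in\Mult(\cH)$.
\end{lem}

\begin{proof}
Write $\varphi=\varphi_{xy}$. Assume (iii) and let $f=K_y/\|K_y\|$. Since $M_\varphi$ is a paranormal contraction, \eqref{E:attain} gives $\|\varphi^nf\|=1$ for all $n$. For a multiplier $\psi$ and $\lambda\in\bC$, paranormality also gives
\[
 2\|(\varphi^n+\lambda\psi)f\|^2\le1+\|(\varphi^n+\lambda\psi)^2f\|^2 .
\]
Averaging over the argument of $\lambda$, we obtain
\[
 2+2|\lambda|^2\|\psi f\|^2\le2+4|\lambda|^2\|\varphi^n\psi f\|^2+|\lambda|^4\|\psi^2f\|^2 .
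\]
Letting $\lambda\to0$ yields $\|\psi f\|^2\le2\|\varphi^n\psi f\|^2$. The vectors $\psi f$ are dense, because all quotients $K_z/K_y$ are multipliers. Thus $M_\varphi^n$ is bounded below by $1/\sqrt2$ for every $n$, and the spectral radius of $\varphi\psi$ is at least that of $\psi$. It follows that every $|\psi|$ attains its maximum on the closed set of characters where $|\varphi|=1$. This set therefore contains the Shilov boundary, which we take for $\Gamma$.

Now assume (iv). By Arveson's dilation theorem \cite[Chapter 7]{Paulsen02}, there is a $*$-representation $\pi$ of the continuous functions on the character space, acting on a space containing $\cH$, with $M_\psi=P_\cH\pi(\psi)|_\cH$. Let $\mu_y$ be the measure representing $\langle\pi(\cdot)K_y,K_y\rangle$. By \eqref{E:attain}, $\pi(\varphi)K_y=\varphi K_y$, and $|\varphi|=1$ on the support of $\mu_y$. Hence $K_x$ is a multiple of $\pi(1-d(x,y)\varphi)K_y$, so all the measures $\mu_y$ have the same support $\Gamma$. Finally, $\psi(y)$ is the mean of $\psi$ with respect to $\mu_y$.
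\end{proof}

\section{Hardy spaces on an annulus}

Fix $0<r<1<R$, and write $q=(r/R)^2$ and $k_w=k_{r,R}(\cdot,w)$. The function $\theta(x)=\prod_{n\ge0}(1-q^nx)(1-q^{n+1}/x)$ has simple zeros on $q^\bZ$, has no other zeros, and satisfies $\theta(qx)=-\theta(x)/x$. A special case of Ramanujan's ${}_1\psi_1$ sum \cite[Section 5.2]{GR04} states that
\[
 \sum_{n\in\bZ}\frac{x^n}{1-yq^n}=\frac{\theta(xy)}{\theta(x)\theta(y)}\prod_{n\ge1}(1-q^n)^2
 \qquad(q<|x|<1,\ y<0).
\]
Take $x=z\ol w/R^2$ and $y=-rR$. For $w\in\bT$, we find that $k_w$ is meromorphic on $\bC\setminus\{0\}$ with $k_w(qz)=-k_w(z)/(rR)$. Modulo $q^\bZ$, it has a single pole, at $R^2w$, and a single zero, at $-(R/r)w$, both simple. In particular, $k_w$ is holomorphic and zero-free on $\ol\bA$. As $1,z\in H^2(\bA)$, the kernel is irreducible on $\bT$.

Quotients of the $k_w$ are elliptic, that is, invariant under $z\mapsto qz$. Recall Abel's theorem: modulo $q^\bZ$, a non-zero elliptic function has as many zeros as poles, and their products agree.

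Let $\varphi^\bA_{vw}$ denote the functions of Section 2 for $k_{r,R}$. We call a function \emph{inner} if it is holomorphic near $\ol\bA$ and unimodular on $\partial\bA$. The next lemma belongs to the classical function theory of the annulus. See \cite{MS94} for theta function identities for such kernels, and \cite{VF98} for the reduction of Abrahamse's family of kernels when the nodes are fixed.

\begin{lem}\label{L:inner}
For distinct $v,w\in\bT$, the function $\varphi^\bA_{vw}$ is inner, and its zeros in $\bA$, listed with multiplicity, are $v$ and $-rRw$. Hence $k_{r,R}$ has the two-point property on every subset of $\bT$.
\end{lem}

\begin{proof}
The elliptic function $\varphi=\varphi^\bA_{vw}$ has the two poles $R^2v$ and $-(R/r)w$. It vanishes at $v$, so its second zero is $-rRw$ by Abel's theorem. The reflection $z\mapsto R^2/\ol z$ exchanges zeros and poles, so $\varphi(z)\ol{\varphi(R^2/\ol z)}$ is constant. Modulo $q^\bZ$, this reflection fixes both boundary circles pointwise. Thus $|\varphi|$ is constant on $\partial\bA$, and the constant is $1$ by \eqref{E:attain}. Now apply Lemma \ref{L:two}.
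\end{proof}

\begin{rem}\label{R:three}
Pick's criterion fails at any three distinct points $w_1,w_2,w_3\in\bT$. Otherwise, let $\cE$ be the span of the $k_{w_i}$, let $t=\|M_z^*|_\cE\|\in[1,R]$, and choose a contractive multiplier $\psi$ with $\psi(w_i)=w_i/t$. There are unit vectors $f,g\in\cE$ with $M_\psi^*g=f$. Hence $\psi f=g$, and $\psi$ is inner. Since $z/R$ is not inner, this argument also shows that $t<R$.

Suppose that $\psi$ covers $\bT$ exactly $a$ times on the outer circle and $b$ times on the inner one, so $a,b\ge1$. By the argument principle, $t\psi-z$ has $1+b$ zeros in $\bA$, whence $b\ge2$. The elliptic function $(g-f)/k_{w_1}$ vanishes at the $a+b$ boundary points where $\psi=1$, and has at most the poles $R^2w_2$, $R^2w_3$ and $-(R/r)w_1$. So $(a,b)=(1,2)$, and Abel's theorem gives $Rr^2=q^nR^5/r$ for some $n\in\bZ$. This says that $r^{3-2n}=R^{4-2n}$, which contradicts $r<1<R$.
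\end{rem}

\section{Embedding into an annulus}

In the proof of the main result, an annulus will take the place of the Drury-Arveson ball. It arises from the following curve. For $a,b\in(0,1)$ and $c\in\bD$, define
\[
 F(s,t)=(t-cs)(1-as)(t-b)+(s-\ol ct)(s-a)(1-bt)
\]
and $\Sigma=\{(s,t)\in\bD\times\bC:F(s,t)=0\}$. We have $F=Pt^2-Qt+sP^*$, where
\begin{gather*}
 P=(1-as)+b\ol c(s-a),\qquad P^*=(s-a)+bc(1-as),\\
 Q=(b+cs)(1-as)+(\ol c+bs)(s-a).
\end{gather*}
The polynomial $P$ has no zero in $\ol\bD$, and $sP^*$ is a quadratic with both zeros in $\bD$.

\begin{lem}\label{L:curve}
There are $0<r<1<R$ and a biholomorphism $\sigma=(\sigma_1,\sigma_2):\bA\to\Sigma$ with $\sigma(1)=(0,0)$. Every such $\sigma$ extends to a biholomorphism between neighborhoods of $\ol\bA$ and of $\ol\Sigma=\{|s|\le1,\ F=0\}$ in the curve. Moreover,
\[
 w_1=\sigma^{-1}(a,ac)\quad\text{and}\quad w_2=\sigma^{-1}(b\ol c,b)
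\]
lie on $\bT$, and $\sigma_i=\varphi^\bA_{1w_i}$ for $i=1,2$.
\end{lem}

\begin{proof}
Let $|s|=1$ and $\xi=(s-a)/(1-as)\in\bT$. Then
\[
 P=(1-as)(1+b\ol c\xi),\quad P^*=s\ol P,\quad Q=2s\re\big((1-as)(c+b\xi)\big).
\]
Since $|c+b\xi|<|1+b\ol c\xi|$, we have $|Q|<2|P|$. Therefore $F(s,\cdot)$ has two distinct unimodular roots, and the discriminant $D=Q^2-4sPP^*$ satisfies $D(s)/s^2<0$ on $\bT$. In particular, $D$ has two zeros in $\bD$.

Suppose that these zeros coincide. Then the roots of $F(s,\cdot)$ are holomorphic in $s\in\ol\bD$, so they are finite Blaschke products with product $sP^*/P$. Neither is constant, as
\begin{equation}\label{E:fiber}
 F(a,t)=(1-a^2)(t-ac)(t-b).
\end{equation}
Hence one of them is $\omega s$ with $\omega\in\bT$, and $Q=\omega sP+\ol\omega P^*$. At $s=a$, this gives $(\omega-c)(a-b\ol\omega)=0$, so $\omega=1$ and $a=b$. Comparing coefficients of $s^2$ now gives $\re c=1$, a contradiction.

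Over a neighborhood of $\ol\bD$, the substitution $y=2Pt-Q$ turns the curve into $y^2=D(s)$. Thus $\Sigma$ is a smooth double cover of $\bD$ with two branch points, bounded by two analytic circles. It is therefore conformally an annulus, which we scale so that $1$ corresponds to $(0,0)$. The extension of $\sigma$ exists by the reflection principle. Both $\sigma_i$ are inner with two zeros; for $\sigma_2$, this follows from the formula for the product of the roots. In particular, $\Sigma\subset\bD^2$.

Consider the antiholomorphic involution
\[
 \tau(s,t)=(s',t')=\Big(\frac{a-\ol s}{1-a\ol s},\frac{b-\ol t}{1-b\ol t}\Big)
\]
of $\bD^2$. The equation $F(s,t)=0$ can be written as
\[
 s\ol{s'}+t\ol{t'}-cs\ol{t'}-\ol ct\ol{s'}=0 .
\]
It says that $(s,t)$ and $\tau(s,t)$ are orthogonal for a positive definite Hermitian form. So $\tau$ preserves $\Sigma$, and since $\tau(0,0)=(a,b)$, it has no fixed point there. The antiholomorphic automorphisms of $\bA$ are $\omega\ol z$ and $\omega rR/\ol z$ with $\omega\in\bT$. The only involution without fixed points among them is $-rR/\ol z$, so this is $\sigma^{-1}\tau\sigma$.

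By \eqref{E:fiber}, the fiber of $\Sigma$ over $s=a$ consists of $(a,ac)$ and $\tau(0,0)$. Applying $\tau$, we see that the zeros of $\sigma_1$, with multiplicity, are $1$ and $-rR/\ol{w_1}$. An inner function with two zeros covers $\bT$ once on each boundary circle, so the product of its zeros has modulus $rR$ by Jensen's formula. Hence $|w_1|=1$. By Lemma \ref{L:inner}, the inner functions $\sigma_1$ and $\varphi^\bA_{1w_1}$ have the same zeros. Both are positive at $w_1$, so they are equal. The argument for $\sigma_2$ is the same, using $F(s,b)=(1-b^2)(s-b\ol c)(s-a)$.
\end{proof}

For the rest of this section, $\cH$ has the two-point property, $\Gamma$ is a set as in Lemma \ref{L:boundary}, and $K$ is normalized so that $K_{x_0}=1$. For $y\ne x_0$, put $s_y=\varphi_{x_0y}$ and $d_y=d(x_0,y)$. Then
\begin{equation}\label{E:u}
 u_y=1/K_y=1-d_ys_y
\end{equation}
is an invertible multiplier, and \eqref{E:circle} vanishes on $\Gamma$ for all $x,y$. Note also that a multiplier which vanishes on $\Gamma$ is zero.

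The positive kernel $(1-s_y(x)\ol{s_y(x')})K(x,x')$ equals $1$ when $x'=x_0$. It therefore stays positive after subtracting $1$, that is,
\[
 \big(1-L(x,x')-s_y(x)\ol{s_y(x')}\big)K(x,x')
\]
is a positive kernel. For $x\ne x_0$, its diagonal shows that
\begin{equation}\label{E:CS}
 |s_y(x)|\le d_x<1 .
\end{equation}
If $|s_y(x)|=d_x$, a whole column of the kernel vanishes, and then $s_x$ and $s_y$ are proportional.

Suppose now that $s_1=s_{x_1}$ and $s_2=s_{x_2}$ are not proportional. Put $a=d_{x_1}$, $b=d_{x_2}$ and $c=s_2(x_1)/a$. Then $|c|<1$ and $L(x_1,x_2)=1-abc$, and $(s_1,s_2)$ maps $x_0,x_1,x_2$ to $(0,0)$, $(a,ac)$, $(b\ol c,b)$. Let $\sigma:\bA\to\Sigma$ be as in Lemma \ref{L:curve}.

\begin{lem}\label{L:j}
In this situation, the following hold.
\begin{enumerate}[label=\normalfont{(\alph*)}]
\item There is a multiplier $j$ with spectrum $\ol\bA$ such that $(s_1,s_2)=\sigma\circ j$ on the character space. It satisfies $j(x_0)=1$, $j(X)\subset\bA$ and $j(\Gamma)\subset\partial\bA$.
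\item Every $u_y$ is of the form $g\circ j$ with $g$ holomorphic near $\ol\bA$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Consider the Laurent polynomials
\begin{align*}
 (U_0,U_1,U_2)&=(1,\,1-as,\,1-bt),\\
 (V_0,V_1,V_2)&=(1,\,1-a/s,\,1-b/t).
\end{align*}
On $\Gamma$, substituting $(s_1,s_2)$ turns $U_i$ into $u_{x_i}$ and $V_i$ into $\ol{u_{x_i}}$. Direct expansion gives
\begin{equation}\label{E:F}
\begin{split}
 -\frac{ab}{st}F={}&(1-a^2)U_2V_2+(1-b^2)U_1V_1\\
 &-(1-abc)U_1V_2-(1-ab\ol c)U_2V_1 .
\end{split}
\end{equation}
The right-hand side is \eqref{E:circle} for $x_1,x_2$. Hence the multiplier $F(s_1,s_2)$ vanishes on $\Gamma$ and is zero. Thus $(s_1,s_2)$ maps the character space into $\ol\Sigma$.

Splitting $\sigma^{-1}$ into its even and odd parts with respect to the double cover, we write $\sigma^{-1}(s,t)=g_0(s)+g_1(s)t$ with $g_0,g_1$ holomorphic near $\ol\bD$. Define $j=g_0(s_1)+g_1(s_1)s_2$ by the holomorphic functional calculus. Then $(s_1,s_2)=\sigma\circ j$, and the inclusions hold because $|s_1|<1$ on $X$ and $|s_1|=1$ on $\Gamma$.

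Let $B$ be the closure of $\Mult(\cH)$ in $C(\Gamma)$. Evaluation at $x_0$ extends to $B$, so the spectrum of $j$ in $B$ contains $1$. Its boundary lies in $j(\Gamma)\subset\partial\bA$, so it contains $\ol\bA$. Therefore the spectrum of $j$ in $\Mult(\cH)$ is all of $\ol\bA$.

(b) Let $\lambda_i=L(x_i,x_i)$ and $l_i=L(x_i,y)$. By \eqref{E:circle}, we have on $\Gamma$
\[
 -\lambda_i|u_y|^2+l_iU_i\,\ol{u_y}+\ol{l_i}V_i\,u_y=L(y,y)U_iV_i\qquad(i=0,1,2).
\]
This is a linear system for $(-|u_y|^2,\ol{u_y},u_y)$ with determinant
\[
 \Delta=\det\big(\lambda_i,\ l_iU_i,\ \ol{l_i}V_i\big)_{i=0}^2 .
\]
Put $W=st\Delta$. Cramer's rule gives a polynomial $N$ such that $W(s_1,s_2)u_y=N(s_1,s_2)$ on $\Gamma$, and hence in $\Mult(\cH)$.

We claim that $W$ does not vanish identically on $\Sigma$. It is a polynomial of degree at most two in each variable. If it vanished on $\Sigma$, then $W(s,\cdot)$ would be a multiple of $F(s,\cdot)$ for every $s\in\bT$. As $P$ and $sP^*$ are coprime and the latter has degree two, it would follow that $W=CF$ for a constant $C$. Now the function $1$ and the six products $U_iV_k$ with $i\ne k$ form a basis for the span of $1,s^{\pm1},t^{\pm1},(s/t)^{\pm1}$. Since
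\[
 U_1V_1=U_1+V_1-(1-a^2),\qquad U_2V_2=U_2+V_2-(1-b^2),
\]
the coefficient of $1$ in \eqref{E:F} is $-2(1-a^2)(1-b^2)\ne0$. On the other hand, $\Delta$ is a combination of the six products alone, with non-zero coefficients. So $W=CF$ is impossible, and the claim holds.

Consequently, $(h_1\circ j)u_y=h_2\circ j$ with $h_1,h_2$ holomorphic near $\ol\bA$ and $h_1\not\equiv0$. No multiplier $j-\zeta$ is a zero divisor, since it is zero-free on $X$ or on $\Gamma$. We may thus cancel the common zeros of $h_1$ and $h_2$ in $\ol\bA$. Every point of $\ol\bA$ is the value of $j$ at a character, so $h_1$ then has no zeros in $\ol\bA$. Take $g=h_2/h_1$.
\end{proof}

\section{Proof of the main result}

It remains to compare the annuli which belong to different triples of points.

\begin{proof}[Proof of Theorem \ref{T:main}]
The final assertion follows from Pick's theorem and Section 3. For types (2) and (3), the set $A$ is a set of uniqueness for the Hardy class $H^1$. So the multiplication operators are unitarily equivalent to those given by bounded holomorphic functions on $H^2$ or $H^2(\bA)$, and matrix multiplier norms are supremum norms. Hence (v) implies (i) and (iv). Also, (i) implies (ii), and (ii) implies (iii).

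Assume (iii) or (iv), and that $X$ has more than one point. Normalize $K$ at a point $x_0$ and choose $\Gamma$ by Lemma \ref{L:boundary}.

Suppose first that all $s_y$ are proportional to one of them, say $j$. Then \eqref{E:u} and the symmetry of $K$ give $K(x,y)=(1-j(x)\ol{j(y)})^{-1}$. The map $j:X\to\bD$ is injective by irreducibility. If $A=j(X)$ satisfied the Blaschke condition, there would be a Blaschke product $B$ with zero set $A\setminus\{0\}$. Then $B\circ j$ would be a non-zero multiplier with $j\cdot(B\circ j)=0$. This is impossible because $|j|=1$ on $\Gamma$. So $\cH$ is of type (2).

Otherwise, choose $x_1,x_2$ and $j$ as in Lemma \ref{L:j}, and let $y\ne x_0$. There is $i\in\{1,2\}$ such that $s_y$ and $s_i$ are not proportional. Let $\sigma':\bA'\to\Sigma'$ and $j'$ be the objects associated with $(y,x_i)$. By Lemma \ref{L:j}, we have $s_y=g\circ j$, where $g(1)=0$ and $|g|\le1$ on the spectrum $\ol\bA$ of $j$. Thus $(g,\sigma_i)$ maps $\bA$ into $\Sigma'$, and the holomorphic map
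\[
 h=(\sigma')^{-1}\circ(g,\sigma_i):\bA\to\bA'
\]
satisfies $\chi(j')=h(\chi(j))$ for every character $\chi$ with $\chi(j)\in\bA$. Exchanging the two triples gives a map $\bA'\to\bA$ with the analogous property. Since the spectra of $j$ and $j'$ fill the annuli, the two maps are inverse to each other.

Therefore $(g,\sigma_i):\bA\to\Sigma'$ is a biholomorphism which sends $1$ to $(0,0)$. Applying Lemma \ref{L:curve} to it, we conclude that
\[
 j(y)\in\bT\quad\text{and}\quad s_y=\varphi^\bA_{1,j(y)}\circ j .
\]
By \eqref{E:u} and the identity $d_y=s_y(y)$, the kernel $K$ is the pullback under $j$ of $k_{r,R}$, normalized at $1$. Irreducibility shows that $j$ is injective, and $X$ is infinite because the spectrum of $j$ is. So $\cH$ is of type (3).
\end{proof}

\section{A space with isometric Gelfand transform}

We turn to Theorem \ref{T:example}. The set $X$ will be a perturbation of a small infinite regular simplex, and $\cH$ will be a space of power series. Its part of degree at most one is a module of first order jets, a familiar source of contractive maps which are not completely contractive (see \cite{Paulsen92}). In sparse ranges of higher degrees, we modify the norm so that multipliers become bounded on many analytic disks.

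We use three positive constants. The first, $\eta\le1/100$, is absolute and is specified in the proof of Lemma \ref{L:upper}. Next, $\rho$ satisfies $\sum_{m\ge1}(20\sqrt\rho)^m\le\eta$. Finally, $\eps$ is sufficiently small in terms of $\eta$ and $\rho$.

Let $c_{00}=\bigcup_n\bC^n$, with standard basis $(e_n)$. Let $(p_n)$ run through the points of $c_{00}$ with Gaussian rational coordinates and $\ell^1$-norm less than $\eps^2$, each infinitely often. Put
\[
 x_n=\eps e_n+p_n,\qquad X=\{x_n:n\ge1\}.
\]
For a formal power series $f$ in $z_1,z_2,\ldots$, let $f_m$ be its homogeneous part of degree $m$, let $\|f\|_2$ be the $\ell^2$-norm of its coefficients, and let
\[
 \nu(f)=\sup\{|f_m(z)|:m\ge0,\ z\in c_{00},\ \|z\|_\infty\le1/20\}.
\]
Integration over tori gives $\|f_mh\|_2\le20^m\nu(f)\|h\|_2$.

A \emph{disk} is a holomorphic map $\alpha:\bD\to\bC^n\subset c_{00}$ with $\alpha(0)=0$ and $\|\alpha(\lambda)\|_\infty\le2$. Let $(\alpha_k)_{k\ge1}$ run through the polynomial disks with Gaussian rational coefficients and $\alpha'(0)\ne0$, each infinitely often. Put $\beta_k(\lambda)=\alpha_k(k\lambda/(k+1))$ and $\cQ_k=H^2/\lambda^kH^2$. Choose $C_k\ge2k+1$ such that, for all $f$, multiplication by $f\circ\beta_k$ on $\cQ_k$ has norm at most $C_k\nu(f)$.

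\subsection*{The norm}
We partition the set of degrees into intervals, called \emph{blocks}. These are $I_0=\{0,1\}$, \emph{special} blocks $I_k=[J_k,J_k+k)$ for certain $k\ge1$, and \emph{ordinary} blocks, which are singletons.

For a special block, write $J=J_k$ and pick a coordinate $\beta_{k,i}$ of $\beta_k$ with maximal $|\beta_{k,i}'(0)|$. For a series $h$ with degrees in $I_k$, let $\Pi_kh\in\cQ_k$ be the class of $(h\circ\beta_k)/\beta_{k,i}^J$. There is a constant $W_k$, independent of $J$, such that every $g\in\cQ_k$ can be written as
\begin{equation}\label{E:lift}
 g=\Pi_k\big(z_i^Jp(z_i)\big),\qquad\deg p<k,\quad\|p\|_2\le W_k\|g\| .
\end{equation}
For fixed $k$, the norm of $\Pi_k$ with respect to $\|\cdot\|_2$ grows at most polynomially in $J$. Indeed, if $\alpha_k$ maps into $\bC^n$, then at most $(J+k)^n$ monomials $h$ contribute. For each of them, $(h\circ\beta_k)/\beta_{k,i}^J$ is bounded on $|\lambda|=1/J$, uniformly for large $J$, since $|\beta_{k,l}/\beta_{k,i}|\le1+O(1/J)$ there. Cauchy's estimates give the assertion.

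For a series $h$ with degrees in a block $I$, put $|h|_I=\|h\|_2$ if $I=I_0$, and $|h|_I^2=\sum_{m\in I}\rho^{2(m-1)}\|h_m\|_2^2$ otherwise. If $I$ is not special, let $[h]_I=|h|_I$ and $B_I=C_I=1$. If $I=I_k$ is special, let
\[
 [h]_I^2=|h|_I^2+\rho^{2(J_k-1)}W_k^2\|\Pi_kh\|^2,\qquad C_I=C_k,
\]
and let $B_I$ be the least constant with $[h]_I\le B_I|h|_I$. It grows at most polynomially in $J_k$. Set
\[
 \gamma_I=(B_IC_I^2)^{-1},\qquad\omega_I=\gamma_I\prod_{I'<I}\gamma_{I'}^2,\qquad
 \|h\|^2=\sum_I\omega_I^2[h_I]_I^2,
\]
where $h_I=\sum_{m\in I}h_m$. Let $\cH=\bigoplus_I\cH_I$ be the space of series of finite norm, and let $K_I$ be the kernel of $\cH_I$.

The $J_k$ will be chosen one after the other, each so large that
\begin{gather}
 \|h\|^2\ge\sum_m(\rho/2)^{2m}\|h_m\|_2^2,\label{E:weights}\\
 |K_I(z,x)|\le2\sum_{m\in I}(32\eps/\rho^2)^m\qquad(I\ne I_0,\ \|z\|_\infty\le2,\ \|x\|_1\le2\eps).\label{E:tail}
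\end{gather}
For \eqref{E:weights}, it suffices that $\prod_{I\le I_k}\gamma_I^2\ge2^{-J_k}$, which holds for large $J_k$ by polynomial growth. As for \eqref{E:tail}, a monomial in an ordinary block, or one in $I_k$ which involves a variable not among the $n$ coordinates of $\alpha_k$, is orthogonal to all other monomials. By \eqref{E:weights}, such monomials contribute at most $(16\eps/\rho^2)^m$ in degree $m$. By the Cauchy-Schwarz inequality, the rest of $I_k$ contributes at most
\[
 (J+k)^n(2/\rho)^{2(J+k)}2^{J+k}(2\eps)^J,
\]
which is less than $(32\eps/\rho^2)^J$ for large $J$.

The elements of $\cH$ converge absolutely where $\|x\|_1\le2\eps$, and evaluations at these points are uniformly bounded. Polynomials are dense, so $h(x_n)\to h(p)$ along the indices with $p_n=p$. Hence an identity $h=0$ or $h_1h_2=h$ among elements of $\cH$ which holds on $X$ holds at all $p_n$, and thus holds for the series. We may therefore regard $\cH$ as a Hilbert function space on $X$, and its multipliers are the series $\psi$ with $\psi\cH\subset\cH$.

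By \eqref{E:tail} and the Schwarz lemma, the kernel functions at $x\in X$ extend to $\|z\|_\infty\le2$, with
\[
 K(z,x)=1+\langle z,x\rangle+O(\eps^2\|z\|_\infty^2).
\]
Here and in the next formula, the constants depend only on $\rho$. With $\ell_{ij}(z)=(z_j-z_i)/\sqrt2$, it follows that for $i\ne j$,
\begin{equation}\label{E:simplex}
 d(x_i,x_j)=\sqrt2\,\eps+O(\eps^2),\qquad\varphi_{x_ix_j}(z)=\ell_{ij}(z)+O(\eps).
\end{equation}
In particular, $\cH$ is irreducible. For $\varphi=\varphi_{x_ix_j}$, let $\Phi_{ij}=(\varphi-\varphi(0))/(1-\ol{\varphi(0)}\varphi)$. If $\eps$ is small, then
\begin{equation}\label{E:linear}
 \Phi_{ij}(0)=0,\qquad|\Phi_{ij}(z)-\ell_{ij}(z)|\le\eta\qquad(\|z\|_\infty\le2).
\end{equation}
By the symmetry of \eqref{E:circle}, $|\Phi_{ij}|\le1$ precisely where $|\Phi_{ji}|\le1$. A disk $\alpha$ is \emph{admissible} if $\sup_{i\ne j}\sup_\bD|\Phi_{ij}\circ\alpha|\le1$, and \emph{strictly admissible} if this supremum is less than $1$.

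We now choose the special blocks. At step $k$, consider the provisional space whose only special blocks are those chosen so far. If $\alpha_k$ is not strictly admissible for this space, no block $I_k$ is used. If it is, we place $I_k$ beyond the earlier special blocks. We take $J_k$ so large that \eqref{E:weights} and \eqref{E:tail} hold, and that $\alpha_k$ remains strictly admissible under any change of the blocks in degrees at least $J_k$ which respects \eqref{E:tail}. This is possible because, by \eqref{E:tail} and \eqref{E:simplex}, the effect of such a change on $\Phi_{ij}(z)$ tends to zero as $J_k\to\infty$, uniformly in $i,j,z$. For the same reason, the provisional functions $\Phi_{ij}$ converge uniformly to the final ones.

From now on, everything refers to the final space. The disk $\alpha_k$ of each special block is admissible, and each strictly admissible disk in our list belongs to infinitely many special blocks. For a formal series $f$, define
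\[
 \|f\|_*=\sup\{\|f\circ\alpha\|_{H^\infty}:\alpha\text{ admissible}\}\in[0,\infty].
\]

\subsection*{The multipliers}
We will show that $\|\cdot\|_*$ is the multiplier norm.

\begin{lem}\label{L:lower}
Every multiplier $\psi$ satisfies $\|\psi\|_*\le\sqrt2\,\|M_\psi\|$.
\end{lem}

\begin{proof}
The map $\Pi_k$ intertwines the compression of $M_\psi$ to $\cH_{I_k}$ with multiplication by $\psi\circ\beta_k$ on $\cQ_k$. By \eqref{E:lift} and the definition of $[\,\cdot\,]_{I_k}$, the latter operator has norm at most $\sqrt2\,\|M_\psi\|$.

Let $\alpha$ be admissible. By the Schwarz lemma, $\alpha(s\lambda)$ is strictly admissible and bounded by $2s$ for $0<s<1$. The $\Phi_{ij}$ are locally equicontinuous on each open polydisk of radius $2$, by \eqref{E:linear}. Hence $\alpha$ is a locally uniform limit of disks $\beta_k$ belonging to special blocks, with $k\to\infty$. Thus all finite Toeplitz matrices of $\psi\circ\alpha$ have norm at most $\sqrt2\,\|M_\psi\|$, which proves the lemma.
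\end{proof}

For the reverse estimate, we work in finite dimensions. Let $\cV$ be the span of the monomials in $z_1,\ldots,z_n$ whose degrees lie in finitely many initial blocks, where $n$ is so large that the disks of these blocks map into $\bC^n$. The orthogonal projection onto $\cV$ deletes the remaining monomials. Let $T_g$ denote multiplication by a series $g$ on $\cV$, followed by this deletion. Then $g\mapsto T_g$ is a homomorphism, and $g$ is a contractive multiplier if and only if $\|T_g\|\le1$ for all such $\cV$.

Write $T_g=\bigoplus_ID_g^I+E_g$, where the first term is the block diagonal part, and let $\Lambda$ act on block $I$ as the scalar $C_I^2$. Then
\begin{equation}\label{E:blocks}
 \|D_g^I\|\le C_I\nu(g)\quad(I\ne I_0),\qquad\|\Lambda E_g\Lambda\|\le\eta\,\nu(g).
\end{equation}
Indeed, $D_g^I=g(0)$ on an ordinary block. On a special block, $D_g^I-g(0)$ has norm at most $\eta\nu(g)$ for $|\cdot|_I$, and the term involving $\Pi_k$ is controlled by the choice of $C_k$. For the second estimate, note that $\omega_{I'}/\omega_I\le\gamma_I\gamma_{I'}$ if $I<I'$. This absorbs both factors $\Lambda$ and the constant $B_{I'}$. The part of $\Lambda E_g\Lambda$ which raises degrees by $m$ therefore has norm at most $\rho^{m/2}20^m\nu(g)$, and we sum over $m\ge1$.

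Let $\cP$ be the set of series $f$ with $f(0)=1$, $\|f\|_*<\infty$ and $\re f\circ\alpha>0$ for all admissible $\alpha$. Let $f\in\cP$. If $\lambda\mapsto\lambda z$ is admissible, then $|f_m(z)|\le2$ by Carath\'eodory's inequality. This applies whenever $\|z\|_\infty\le1/2$, so $\nu(f)\le1$. Harnack's inequality gives $\re f\circ\beta_k\ge1/(2k+1)$ for each special block. Consequently,
\[
 \re D_f^I\ge1/C_I\qquad(I\ne I_0).
\]
If $v$ is a unit eigenvector of $\re T_f$ with a negative eigenvalue, it follows that $\|v_I\|\le C_I\|((\re E_f)v)_I\|$ for $I\ne I_0$. By \eqref{E:blocks},
\begin{equation}\label{E:eigen}
 \sum_{I\ne I_0}C_I^2\|v_I\|^2\le\eta^2 .
\end{equation}

\begin{lem}\label{L:pick}
The space $\cH$ has the two-point Nevanlinna-Pick property.
\end{lem}

\begin{proof}
Let $f\in\cP$ and restrict $T_f$ to the invariant subspace $\{v\in\cV:v(0)=0\}$. There $D_f^{I_0}$ is the identity. So for an eigenvector of the real part of this restriction with a negative eigenvalue, \eqref{E:eigen} would hold with $I_0$ included, which is absurd. Hence this real part is positive.

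If $\|\psi\|_*<1$, then $(1+\psi)/(1-\psi)$ belongs to $\cP$ after adding an imaginary constant and multiplying by a positive one. Taking Cayley transforms and limits, we see that every $\psi$ with $\|\psi\|_*\le1$ acts contractively on $\cH_+=\{h\in\cH:h(0)=0\}$.

This applies to $\varphi=\varphi_{xy}$, by the definition of admissibility. Since $\cH=\bC K_y+\cH_+$ and $\varphi K_y\in\cH$, the function $\varphi$ is a multiplier. The operator $1-M_\varphi^*M_\varphi$ annihilates $K_y$ by Lemma \ref{L:two}, and its quadratic form is non-negative on $\cH_+$. It is therefore positive, and Lemma \ref{L:two} applies.
\end{proof}

\begin{lem}\label{L:upper}
Every multiplier $\psi$ satisfies $\|M_\psi\|\le\|\psi\|_*$.
\end{lem}

\begin{proof}
As in the last proof, it suffices to show that $\re T_f\ge0$ for $f\in\cP$. Suppose that $v$ is a unit eigenvector with a negative eigenvalue, and write $v_{I_0}=a+\sum_lb_lz_l$. By \eqref{E:blocks} and \eqref{E:eigen}, every series $g$ satisfies
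\begin{equation}\label{E:jet}
 \big|\langle T_gv,v\rangle-g(0)\|v_{I_0}\|^2-a\,g_1(\ol b)\big|\le2\eta\,\nu(g).
\end{equation}

We first locate $v$. Choose $i\ne j$ such that $\mu=|\ell_{ij}(b)|$ is maximal, and put
\[
 \ell=\ell_{ij},\qquad\Phi=\Phi_{ij},\qquad e=(e_j-e_i)/\sqrt2,\qquad b'=b-\ell(b)e .
\]
As $b$ has finite support, $\|b\|_\infty\le\sqrt2\mu$. If $b\ne0$, then $\lambda\mapsto(1-\eta)\lambda\ol b/\mu$ is an admissible disk by \eqref{E:linear}. In any case, $|f_1(\ol b)|\le2\mu/(1-\eta)$. Applying \eqref{E:jet} to $f$ and using $2|a|\mu\le1$, we get
\[
 (|a|-\mu)^2+\|b'\|_2^2\le4\eta .
\]
Since $|a|^2+\mu^2+\|b'\|_2^2\ge1-\eta^2$ by \eqref{E:eigen}, it follows that
\begin{equation}\label{E:located}
 |a|\ge1/2,\qquad\|b'\|_2\le2\sqrt\eta .
\end{equation}

Next, we split off from $f$ a function of $\Phi$. Let $\zeta\in\bD$ and $w\in c_{00}$ with $\|w\|_\infty<1/10$. By \eqref{E:linear} and Rouch\'e's theorem, there is a unique $\tau$ with $|\tau|<2\eta$ such that
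\[
 \Psi(\zeta,w)=w+(\zeta-\ell(w)+\tau)e
\]
satisfies $\Phi(\Psi(\zeta,w))=\zeta$. The map $\Psi$ is holomorphic, $\Psi(0,0)=0$, and $\|\Psi\|_\infty<1$. For $\{l,m\}\ne\{i,j\}$, we have
\[
 |\Phi_{lm}\circ\Psi|\le\frac1{5\sqrt2}+\frac{1+2\eta}2+\eta<1 .
\]
Thus all disks $\lambda\mapsto\Psi(\lambda\zeta,\lambda w)$ are admissible. The homogeneous expansion of $G=f\circ\Psi$ therefore converges on the domain of $\Psi$ to a bounded holomorphic function with positive real part.

Put $G_0=G(\cdot,0)$ and $g=f-G_0\circ\Phi$. If $\|z\|_\infty<1/10$, then $|\Phi(z)|<1/2$, and $\Psi(\Phi(z),z)=z$ by uniqueness of $\tau$. Hence
\begin{equation}\label{E:g}
 g(z)=G(\Phi(z),z)-G_0(\Phi(z)).
\end{equation}
If moreover $z\in\bC e$, then also $\Psi(\Phi(z),0)=z$. So $g(0)=0$ and $g_1(e)=0$. Now \eqref{E:jet} and \eqref{E:located} give
\begin{equation}\label{E:loss}
 |\langle T_gv,v\rangle|\le(40\sqrt\eta+2\eta)\,\nu(g).
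\end{equation}

Finally, we bound $\nu(g)$ in terms of $S=\re\langle G_0(T)v,v\rangle$, where $T=T_\Phi$. By Lemma \ref{L:pick}, $T$ is a contraction. It is nilpotent, and $T^*1=0$. The map
\[
 u\mapsto\widehat u(\zeta)=\sum_m\zeta^m(1-TT^*)^{1/2}T^{*m}u
\]
is an isometry from $\cV$ into $H^2\otimes\cV$ which intertwines $T^*$ with the backward shift. With $p(\zeta)=\langle\widehat v(\zeta),1\rangle$, we obtain
\[
 S=\int_\bT\|\widehat v\|^2\re G_0\,dm\ge\int_\bT|p|^2\re G_0\,dm\ge0 .
\]
Here $\|p\|_{H^2}\le1$ and $|p(0)|=|a|\ge1/2$. By the theorems of Montel and Hurwitz, there is an absolute constant $c_0>0$ such that the outer factor $p_o$ of any such $p$ satisfies $|p_o|^2\ge c_0$ on $|\zeta|\le1/2$.

Fix $w$ with $\|w\|_\infty\le1/20$, and let $h=G(\cdot,w)-G_0$. Since $\lambda\mapsto G(\zeta,\lambda w)$ has positive real part for $|\lambda|<2$, we have $|h|\le2\re G_0$. Hence $\|hp_o^2\|_{H^1}\le2S$, so $|h|\le3S/c_0$ on $|\zeta|\le1/2$. By \eqref{E:g} and Cauchy's estimates, $\nu(g)\le3S/c_0$. We take $\eta$ so small that $3(40\sqrt\eta+2\eta)\le c_0$. Then \eqref{E:loss} gives
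\[
 \re\langle T_fv,v\rangle=S+\re\langle T_gv,v\rangle\ge0,
\]
contrary to the choice of $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:example}]
The space $\cH$ is irreducible, and it has the two-point property by Lemma \ref{L:pick}. For a multiplier $\psi$, Lemmas \ref{L:lower} and \ref{L:upper} show that
\[
 \|M_\psi\|^n\le\|\psi\|_*^n=\|\psi^n\|_*\le\sqrt2\,\|M_\psi^n\|\qquad(n\ge1).
\]
So $\|M_\psi\|$ is the spectral radius of $\psi$, and the Gelfand transform is isometric.

By \eqref{E:simplex}, $X$ is an infinite set whose mutual distances $d(x,y)$ lie in $[\eps,2\eps]\subset(0,1)$. For type (2), $d$ is the pseudohyperbolic metric of $\bD$. For type (3), it is a continuous function on $\bT\times\bT$ which vanishes on the diagonal. In both cases, compactness rules out such a set. Hence (v) fails, and with it all conditions of Theorem \ref{T:main}.
\end{proof}

\begin{rem}
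In this example, and in the spaces of type (3), the multiplier norm is not the supremum norm over $X$ itself. We do not know whether that stronger assumption, which is the one made in \cite{Kojin24}, forces a non-trivial irreducible two-point Nevanlinna-Pick space to be of type (2).
\end{rem}

\end{document}
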